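# LOWER BOUNDS FOR THE DEGREE OF THE GAUSS MAP ON ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be an irreducible subvariety of dimension $n$ of a complex abelian variety $A$ of dimension $g$, with $0<n<g$, and put $V=H^0(\Omega^1_A)$. The conormal variety of $X$ is the closure in $A\times\mathbf P(V)$ of the pairs $(x,\xi)$ such that $x$ is smooth on $X$ and $\xi$ vanishes on $T_xX$. Its projection $\gamma_X$ to $\mathbf P(V)$ is the *Gauss map* of $X$. For smooth $X$, its degree equals
$$\chi_{IC}(X)=\sum_k(-1)^{n-k}\dim IH^k(X).$$

The degree has been computed for several classical theta divisors. It is $2^{g-1}$ for hyperelliptic Jacobians and $\binom{2g-2}{g-1}$ for the other Jacobians [An]. Verra [V] found it for general Prym varieties, and Podelski [Po] for bielliptic ones. These values are far below the generic value $g!$, a fact used for the Schottky problem in [CGS] and [CK]. The numbers of Andreotti and Verra nevertheless grow exponentially. We ask how small the Gauss degree and the Euler characteristics of an *arbitrary* subvariety can be.

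Call $A$ *Hodge general* if its Hodge group is $Sp_{2g}$. This holds for very general Jacobians, hyperelliptic or not, and for very general Prym varieties. It also holds for every $A$ of odd dimension with $\operatorname{End}A=\mathbf Z$ [Ri]. Let $Y$ be a resolution of $X$. No assumption is made on the singularities of $X$.

**THEOREM A.** *If $A$ is Hodge general, then*

1. $\deg\gamma_X\ge 2\binom{g-1}{n}$;
2. $\chi(\omega_Y)\ge\binom{g-1}{n}$;
3. $\chi_{IC}(X)\ge\binom{2g-2}{n}-\binom{2g-2}{n-2}$, *with equality if and only if $H^*(A)\to IH^*(X)$ is surjective.*

Parts (2) and (3) are sharp for all $g$ and $n$. Both are equalities for $W_n$ in a hyperelliptic Jacobian, and for the Fano surface of a cubic threefold. For divisors, the bound in (3) is the Catalan number $\frac1{g+1}\binom{2g}g$.

A weaker statement holds on every simple abelian variety. Following Ran [R], call $X$ *nondegenerate* if $\Lambda^nV\to H^0(\omega_Y)$ is injective. This is so, for example, when the class of $X$ is proportional to a power of a polarization.

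**THEOREM B.** *Let $A$ be simple, $g\ge3$, $m=\lceil g/2\rceil$ and $n\le m$. Then*
$$\chi(\omega_Y)\ge r,\qquad \deg\gamma_X\ge 2r,$$
*where $r=\binom mn$ if $X$ is nondegenerate, and $r=n(m-n)+1$ for arbitrary $X$.*

On Jacobians and Prym varieties the bound for the Gauss degree is exponential in every codimension.

**THEOREM C.** *Let $A$ be a very general hyperelliptic Jacobian, a very general Jacobian, or the Prym variety of a very general étale double covering. Then*
$$\deg\gamma_X\ge2^n\binom{g-1}{n}.$$
*In the hyperelliptic case $W_n$ attains equality. On a very general Jacobian with $g\geq3$, or Prym variety with $g\ge6$, every irreducible divisor has Gauss degree at least the Fibonacci number $F_{2g-1}$.*

The closest earlier results are the following. The Castelnuovo–de Franchis inequality of Pareschi and Popa gives $\chi(\omega_Y)\ge g-n$ for simple $A$ ([PP], see also [LP], [PS]). For smooth $X$ with ample normal bundle, $\deg\gamma_X$ is at least $g$ and at least $2^{\min(n,\lfloor\sqrt{g-1}\rfloor)}$ ([EIL], [JKLM]). For irreducible theta divisors with $g\ge3$, the bound in [CGS] is $4$.

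Here is the plan of the proof. In section 2 we resolve a fibre of $\gamma_X$ by a Koszul complex, built from the Nash cotangent bundle so that the singularities of $X$ contribute no zeros. Comparing it with the Dolbeault complex of $Y$ bounds $\deg\gamma_X$ in terms of $H^n(Y)/\xi\wedge H^{n-1}(Y)$. Section 3 does the same for the Euler characteristics. In section 4 we show that many classes of $A$ survive in this quotient. The reason is that holomorphic $(n+1)$-forms vanish on $Y$, and hence so does the rational Hodge structure they generate. In section 5 deformations of $A$ supply further classes on the fibre.

Cup product with a one-form, and its comparison with a Koszul complex, go back to Green and Lazarsfeld [GL]. Their use for numerical inequalities is the method of [LP]. Deformations of $A$ were used to bound the genus of curves in [BCV] and [Pi].

*Notation.* Cohomology has complex coefficients, and $H^*(A)=\Lambda^*(V\oplus\bar V)$. We write $T=V^*$, we let $\theta$ be the class of a polarization, and $\nu:Y\to A$ is the natural map. A map which is not dominant has degree $0$.

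## 2. Gauss fibres and Koszul complexes

In this section $A$ is arbitrary. Choose $Y$ so that $x\mapsto T_xX$ extends to a morphism from $Y$ to the Grassmannian. Then the codifferential of $\nu$ factors as
$$V\otimes\mathcal O_Y\twoheadrightarrow Q\xrightarrow{\ \rho\ }\Omega^1_Y,\tag{2.1}$$
where $Q$ is locally free of rank $n$ and $\rho$ is generically an isomorphism.

The projective bundle of lines in $\ker(V\otimes\mathcal O_Y\to Q)$ is smooth of dimension $g-1$ and birational to the conormal variety. Its fibre over $[\xi]\in\mathbf P(V)$ is the zero scheme $F$ of $\xi$, viewed as a section of $Q$. So for general $\xi$ the scheme $F$ consists of $\deg\gamma_X$ reduced points, and $\rho$ is an isomorphism at each of them. We fix such a $\xi$.

For each of the three bundles $E$ in (2.1), let
$$K(E)=\bigoplus_{p,q} A^{0,q}(Y,\Lambda^pE)$$
be the algebra of smooth sections of $\Lambda^*(E\oplus\Omega^{0,1}_Y)$. It is graded by $p+q$ and has the differential $D=\bar\partial+\xi\wedge$. We write $\alpha_q$ for the component of $\alpha$ of antiholomorphic degree $q$. The maps (2.1) induce morphisms of complexes.

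**2.2 LEMMA.** *We have $H^n(K(Q),D)=H^0(F,\det Q|_F)$, a space of dimension $\deg\gamma_X$. The class of a holomorphic section of $\det Q$ is its restriction to $F$.*

*Proof.* $K(Q)$ is the Dolbeault resolution of the Koszul complex $(\Lambda^\bullet Q,\xi\wedge)$. Since $F$ is finite, that complex resolves $\det Q|_F$, placed in degree $n$. ∎

**2.3 LEMMA.** *Let $\alpha=\alpha_0+\dots+\alpha_j\in K^n(\Omega^1_Y)$ be $D$-exact. Then $\bar\partial\alpha_j=0$, and the class of $\alpha_j$ lies in $\xi\wedge H^{n-j-1,j}(Y)$.*

*Proof.* The first assertion follows from $D\alpha=0$. For the second, by duality it suffices to prove $\int\alpha_j\wedge\beta^0=0$ for every harmonic $(j,n-j)$-form $\beta^0$ such that $\xi\wedge\beta^0$ is exact.

The $\partial\bar\partial$-lemma gives a $\partial$-exact form $\beta^1$ with $\bar\partial\beta^1=\xi\wedge\beta^0$. The form $\xi\wedge\beta^1$ is $\partial$-exact and $\bar\partial$-closed, so the lemma applies again. Continuing, we obtain forms $\beta^i$ of type $(j+i,n-j-i)$ whose sum $\beta$ satisfies $\bar\partial\beta=\xi\wedge\beta$.

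If $\alpha=D\lambda$, then $\alpha\wedge\beta=\bar\partial(\lambda\wedge\beta)$, which has integral zero. Its only term of type $(n,n)$ is $\alpha_j\wedge\beta^0$. ∎

An element $\sigma\in H^1(A,T_A)=T\otimes\bar V$ is a linear map $V\to\bar V$. We extend it by zero on $\bar V$, and then as a derivation to $H^*(A)$.

**2.4 DEFINITION.** *The class $\sigma$ is liftable if $\nu^*\sigma$ lies in the image of $H^1(Y,T_Y)\to H^1(Y,\nu^*T_A)$. We let $L_\xi\subset H^n(A)$ be the span of the classes*
$$\sigma_1\cdots\sigma_j\,\omega,\qquad j\ge0,\quad \omega\in\Lambda^nV,$$
*where the $\sigma_i$ are liftable and $\sigma_i(\xi)=0$. We denote the restriction map by*
$$r_\xi:H^n(A)\to H^n(Y)/\xi\wedge H^{n-1}(Y).$$

**2.5 THEOREM.** *For general $\xi\in V$,*
$$\deg\gamma_X\ge2\dim r_\xi(\Lambda^nV)\qquad\text{and}\qquad\deg\gamma_X\ge\dim r_\xi(L_\xi).$$

*Proof.* Let $U$ be the image of $\Lambda^nV$ in $H^0(F,\det Q|_F)$. By 2.2, and by 2.3 with $j=0$, the restriction of $r_\xi$ to $\Lambda^nV$ factors through $U$. On $H^0(F,\det Q|_F)$ consider the bilinear form
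$$(a,b)\mapsto\sum_{x\in F}\operatorname{Res}_x\frac{a\otimes\rho(b)}{\xi}.$$
It is nondegenerate, because the zeros of $\xi$ are simple and $\rho$ is invertible there. The residue theorem for sections of $\det Q\otimes\omega_Y$ ([GH], ch. 5) shows that $U$ is isotropic. This proves the first inequality.

For the second, let $\sigma$ be liftable with $\sigma(\xi)=0$, and represent it by a constant form. The differential of $\nu$ factors through $Q^*\subset T\otimes\mathcal O_Y$. Hence there are a $\bar\partial$-closed form $k\in A^{0,1}(Q^*)$ and a smooth map $u:Y\to T$ with
$$k=\nu^*\sigma+\bar\partial u.\tag{2.6}$$
Contraction with $k$ is an even derivation $\iota_k$ of $K(V\otimes\mathcal O_Y)$ and of its quotient $K(Q)$. It commutes with $\bar\partial$.

Put $s=\xi(u)$. Since $\sigma(\xi)=0$, (2.6) gives $\iota_k\xi=\bar\partial s$. Therefore
$$[\iota_k,D]=\bar\partial s\wedge,\qquad [s,D]=-\bar\partial s\wedge,$$
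and the operator $E_\sigma=\iota_k+s$ commutes with $D$ on $K(Q)$.

Thus, for $\omega\in\Lambda^nV$, the element $\alpha=E_{\sigma_1}\cdots E_{\sigma_j}\omega$ is a $D$-cocycle. Its components $\alpha_q$ vanish for $q>j$, and $\alpha_j=\iota_{k_1}\cdots\iota_{k_j}\omega$. On $K(V\otimes\mathcal O_Y)$ we have
$$\iota_k-\iota_{\nu^*\sigma}=\bar\partial\,\iota_u+\iota_u\bar\partial,$$
so $\iota_k$ acts as $\sigma$ on $\bar\partial$-cohomology. It follows that $\rho(\alpha_j)$ represents $\nu^*(\sigma_1\cdots\sigma_j\omega)$.

By linearity, each $a\in L_\xi$ of type $(n-j,j)$ gives a cocycle $\alpha_0+\dots+\alpha_j$ of $K^n(Q)$ with $[\rho(\alpha_j)]=\nu^*a$. Choose such classes $a$ whose images form a basis of $r_\xi(L_\xi)$. The corresponding cocycles are independent in $H^n(K(Q),D)$. Indeed, given a nontrivial exact combination, apply $\rho$ and use 2.3 for the largest $j$ that occurs. This gives a relation among the basis elements. Now 2.2 finishes the proof. ∎

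## 3. Euler characteristics

Assume now that $A$ is simple. By the decomposition theorem, $R\nu_*\mathbf C_Y$ is the direct sum of $IC_X[-n]$ and a complex supported on a proper closed subset of $X$. By [S], $IH^*(X)$ is then a summand of $H^*(Y)$, both as a Hodge structure and as an $H^*(A)$-module.

This summand contains $1$, so it contains $\nu^*H^*(A)$. It also contains each $H^{p,0}(Y)$. Indeed, classes in the other summand vanish on a dense Zariski open set, and the class of a nonzero holomorphic form does not.

The next statement is a form of the exactness of the derivative complex (cf. [LP], [PS]).

**3.1 PROPOSITION.** *For every nonzero $\xi\in H^1(A)$, the complex $(IH^\bullet(X),\xi\wedge)$ is exact outside degree $n$. Its cohomology in degree $n$ therefore has dimension $\chi_{IC}(X)$.*

*Proof.* Let $\mathcal L_t$ be the rank one local system defined by $d+t\xi$, and let $G$ be a constructible complex on $A$. Over $\mathbf C[[t]]$, the complex $R\Gamma(A,G\otimes\mathcal L_t)$ has a minimal free model with terms $H^k(A,G)[[t]]$ and differential $t\,\xi\wedge+O(t^2)$. Hence, for general $t$,
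$$\dim H^k(A,G\otimes\mathcal L_t)\le\dim H^k\big(H^\bullet(A,G),\xi\wedge\big).\tag{3.2}$$

For $G=R\nu_*\mathbf C_Y$ this is an equality. To see this, recall that the algebra of $d^c$-closed forms on $Y$ maps quasi-isomorphically both to the de Rham algebra and to $H^*(Y)$ [DGMS]. It contains $\xi$. Both maps remain quasi-isomorphisms over $\mathbf C[[t]]$ when $t\xi\wedge$ is added to the differentials.

The two sides of (3.2) are additive in $G$, so equality also holds for the summand $IC_X[-n]$. Finally we use generic vanishing [KW]: on a simple abelian variety, a perverse sheaf twisted by a rank one local system has cohomology only in degree $0$, for all but finitely many local systems. As $\xi\neq0$, this applies to $\mathcal L_t$ for general $t$. ∎

For $\xi\in V$ the complex in 3.1 splits according to antiholomorphic degree. Its part of degree $0$ is $(H^0(\Omega^\bullet_Y),\xi\wedge)$. Taking the Euler characteristic of that part gives the following.

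**3.3 COROLLARY.** *For every nonzero $\xi\in V$, the space $H^0(\omega_Y)/\xi\wedge H^0(\Omega_Y^{n-1})$ has dimension $\chi(\omega_Y)$. In particular these spaces form a vector bundle on $V\smallsetminus\{0\}$.*

## 4. The Hodge group

The kernel of $\nu^*$ is a rational sub-Hodge structure of $H^*(A)$. So it is stable under the Hodge group $Hg(A)$ and under $\operatorname{Aut}(\mathbf C)$ acting on the coefficients. It contains every class of type $(p,q)$ with $p>n$.

Suppose first that $A$ is Hodge general. Then $A$ is simple, and $[X]=c\,\theta^{g-n}$ with $c>0$. For $k\le g$, the primitive part $P^k\subset H^k(A)$ is an irreducible representation of $Hg(A)$ containing $\Lambda^kV$. Consequently
$$\nu^*(\theta^jP^k)=0\qquad\text{for } j+k>n.\tag{4.1}$$

Given a nonzero $\xi\in V$, let $V'$ be its orthogonal complement for the hermitian form of $\theta$. Write $\theta=\theta_0+\theta'$, with $\theta_0$ a multiple of $\xi\wedge\bar\xi$ and $\theta'\in V'\otimes\bar V'$. Let $P_\xi$ be the $\theta'$-primitive part of $\Lambda^n(V'\oplus\bar V')$. It contains $\Lambda^nV'$, and
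$$\dim P_\xi=\binom{2g-2}n-\binom{2g-2}{n-2}.$$

**4.2 PROPOSITION.** *If $A$ is Hodge general, then $\xi\wedge\nu^*P_\xi=0$ and $r_\xi$ is injective on $P_\xi$.*

*Proof.* For $b\in P_\xi$ we have $\theta^{g-n}\wedge\xi\wedge b=\xi\wedge\theta'^{\,g-n}\wedge b=0$. So $\xi\wedge b\in P^{n+1}$, and (4.1) gives the first assertion.

Let $a\in P_\xi$, and suppose $\nu^*a=\xi\wedge e$. For all $b\in P_\xi$, the first assertion gives
$$0=\int_Y\nu^*a\wedge\nu^*b=c\,(g-n)\int_A\theta_0\wedge\theta'^{\,g-1-n}\wedge a\wedge b.$$
The last pairing is nondegenerate on $P_\xi$, so $a=0$. ∎

**4.3 PROPOSITION.** *If $A$ is Hodge general, then $\chi_{IC}(X)\ge\dim P_\xi$. Equality holds if and only if $IH^*(X)=\nu^*H^*(A)$.*

*Proof.* Put $M_0=\nu^*H^*(A)$. The pairing $\int_A a\wedge b\wedge\theta^{g-n}$ is nondegenerate on $\bigoplus_{j+k\le n}\theta^jP^k$. Together with (4.1), this shows that the sum maps isomorphically onto $M_0$. It also gives a decomposition of $H^*(A)$-modules
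$$IH^*(X)=M_0\oplus M_1,\qquad M_1=IH^*(X)\cap M_0^\perp.$$
The contribution of $M_0$ to $\chi_{IC}(X)$ is
$$\sum_{k\le n}(-1)^{n-k}(n-k+1)\dim P^k.$$
This is the coefficient of $t^n$ in $(1-t^2)(1+t)^{2g-2}$, namely $\dim P_\xi$.

By 3.1 the contribution of $M_1$ is nonnegative. If it is zero, then $(M_1,\xi\wedge)$ is exact for every nonzero $\xi\in H^1(A)$. We then have an exact complex of vector bundles on $\mathbf P(H^1(A))=\mathbf P^{2g-1}$, with terms $M_1^k\otimes\mathcal O(k)$ for $0\le k\le2n$. Since $2n<2g$, the classes of these $\mathcal O(k)$ are independent in the Grothendieck group. Hence $M_1=0$. ∎

For other simple abelian varieties we need a substitute for (4.1).

**4.4 LEMMA.** *Let $A$ be simple with $g\ge3$. There is a decomposition $V=V_1\oplus V_2$, with $V_1\ne0$ and $\dim V_2\ge g/2$, such that $\nu^*(V_1\wedge\Lambda^n\bar V_2)=0$.*

*Proof.* Let $\mu$ be the cocharacter of $Hg(A)_{\mathbf C}$ with weight $1$ on $V$ and weight $-1$ on $\bar V$. Let $\mathcal C$ be its orbit under conjugation and $\operatorname{Aut}(\mathbf C)$. Every $\mu'\in\mathcal C$ has weights $\pm1$ on $H^1(A)$. If $V(\mu')$ is its weight $1$ space, then
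$$\nu^*\Lambda^{n+1}V(\mu')=0.\tag{4.5}$$
Complex conjugation sends $\mu$ to $\mu^{-1}$, so $\mathcal C$ is closed under inversion. The subgroup generated by the images of its elements is defined over $\mathbf Q$ and contains $\mu$. It is therefore $Hg(A)$.

Choose a maximal torus $S$ of $Hg(A)_{\mathbf R}$ containing the circle which defines the Hodge structure. It preserves the Hodge metric, so it is compact. We claim that $S_{\mathbf C}$ contains some $\mu'\in\mathcal C$ other than $\mu^{\pm1}$.

Suppose not. Then every element of $\mathcal C$ is conjugate to $\mu^{\pm1}$, and the Weyl group preserves the line $\mathbf Q\mu$. So either $\mu$ is central, or it lies in a simple factor of rank one. Its conjugates generate $Hg(A)$, which is thus a one-dimensional torus or a group of type $A_1$. In the second case $H^1(A)$ is a sum of $g$ standard representations, because $\mu$ has only two weights. In both cases the commutant $\operatorname{End}(A)\otimes\mathbf Q$ has dimension at least $g^2$. But it is a division algebra acting on $\mathbf Q^{2g}$, so $g^2\le2g$. This contradiction proves the claim.

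Let $V_1$ and $V_2$ be the subspaces of $V$ on which $\mu'$ has weights $1$ and $-1$. As $S$ is compact, complex conjugation reverses weights, so $V(\mu')=V_1\oplus\bar V_2$. Both $V_i$ are nonzero, since $\mu'\ne\mu^{\pm1}$. After inverting $\mu'$ if necessary, $\dim V_2\ge g/2$. Now apply (4.5). ∎

**4.6 PROPOSITION.** *In the situation of 4.4, $\dim r_\xi(\Lambda^nV)\ge\dim\nu^*\Lambda^nV_2$ for general $\xi\in V$.*

*Proof.* First take a nonzero $\xi\in V_1$. Suppose $\omega\in\Lambda^nV_2$ satisfies $\nu^*\omega=\xi\wedge\beta$. By 4.4,
$$\int_Y\nu^*\omega\wedge\nu^*\bar\omega=\pm\int_Y\beta\wedge\nu^*(\xi\wedge\bar\omega)=0,$$
so $\nu^*\omega=0$. Thus $\nu^*\Lambda^nV_2$ injects into the fibre at $\xi$ of the vector bundle of 3.3. This is an open condition on $\xi$. ∎

## 5. Jacobians and Prym varieties

We now produce liftable classes.

**5.1 LEMMA.** *Let $\mathcal A\to B$ be a polarized abelian scheme over a smooth irreducible variety, and let $A$ be a very general fibre. For every $X\subset A$, all classes in the image of the Kodaira–Spencer map are liftable.*

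*Proof.* Embed $Y$ in $A\times\mathbf P^N$ by means of $\nu$ and a projective embedding. The smooth subvarieties of the fibres of $\mathcal A\times\mathbf P^N\to B$, for all $N$, are parametrized by countably many $B$-schemes of finite type. Stratify them by smooth varieties, each of which is either smooth over $B$ or not dominant. A very general point of $B$ avoids the images of the strata of the second kind.

Hence every tangent vector to $B$ at that point lifts to the stratum containing $Y$. Over this stratum $\nu$ extends to a morphism of smooth families. Functoriality of Kodaira–Spencer classes gives the result. ∎

For the rest of this section, $A$ is as in Theorem C. The monodromy of the hyperelliptic family has finite index in $Sp_{2g}(\mathbf Z)$ [A], so its very general member is Hodge general. The same holds in the other two families, since their closures contain the hyperelliptic locus [B1].

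Let $\Gamma\subset\mathbf P(T)$ be the image of the canonical or Prym-canonical map of the curve $C$ defining $A$. It is an irreducible nondegenerate curve. Identify $T$ with $\bar V$ by $v\mapsto v^\flat=\iota_v\theta$. In all three cases the codifferential of the period map is the multiplication $Sym^2V\to H^0(\omega_C^{\otimes2})$. In the hyperelliptic case it takes values in the invariant part; for Prym varieties see [B2]. Its kernel consists of the quadrics containing $\Gamma$. So the image of the Kodaira–Spencer map contains the classes
$$\sigma_v:\eta\mapsto\eta(v)\,v^\flat,\qquad[v]\in\Gamma.$$

For general $\xi$, the hyperplane $W=\ker\xi$ meets $\Gamma$ in $e=\deg\Gamma$ points $[v_1],\dots,[v_e]$. They are in linearly general position in $W$ [ACGH]. Write $\sigma_J=\prod_{i\in J}\sigma_{v_i}$.

**5.2 PROPOSITION.** *The degree of $\gamma_X$ is at least the dimension of $\sum_J\sigma_J(\Lambda^nV')$.*

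*Proof.* Each $\sigma_{v_i}$ is liftable by 5.1 and kills $\xi$. So the sum lies in $L_\xi$. Each $\sigma_{v_i}$ also preserves $V'\oplus\bar V'$ and kills $\theta'$. So the sum lies in $P_\xi$. Apply 2.5 and 4.2. ∎

For divisors we will use one more count. We write $v_J$ for the wedge product of the $v_i$ with $i\in J$.

**5.3 LEMMA.** *Let $v_1,\dots,v_e$ and $w_1,\dots,w_e$ be in linearly general position in spaces of dimensions $a$ and $b$. Assume $a,b\ge j$ and $e\ge a+b-1$. Then the tensors $v_J\otimes w_J$ with $|J|=j$ span a space of dimension at least $\binom{a+b-j}j$.*

*Proof.* We use induction on $a+b$. The cases $j=0$ and $a=b=j$ are clear, so by symmetry assume $a>j\geq1$.

The span of the tensors with $e\in J$ is isomorphic to the span, in degree $j-1$, for the configurations projected from $v_e$ and $w_e$. Its dimension is at least $\binom{a+b-j-1}{j-1}$.

Projecting only the first factor from $v_e$ kills that span. The images of the other tensors span at least $\binom{a+b-j-1}{j}$ dimensions. Adding the two numbers gives the result. ∎

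## 6. Conclusion

**6.1 PROOF OF THEOREM A.** By 4.2, $r_\xi$ is injective on $\Lambda^nV'$, which has dimension $\binom{g-1}n$. Part (1) follows from 2.5 and part (2) from 3.3. Part (3) is 4.3. ∎

**6.2 PROOF OF THEOREM B.** By 4.6, 3.3 and 2.5, it suffices to prove $\dim\nu^*\Lambda^nV_2\ge r$. Recall that $\dim V_2\ge m$, so the nondegenerate case is immediate.

In general we use Ran's result ([R], Lemma II.12): on an $n$-dimensional subvariety of a simple abelian variety, no nonzero decomposable element of $\Lambda^nV$ vanishes. Hence the projectivized kernel of $\nu^*$ on $\Lambda^nV_2$ misses the Grassmannian, whose dimension is at least $n(m-n)$. The kernel therefore has codimension at least $n(m-n)+1$. ∎

**6.3 PROOF OF THEOREM C.** The vectors $v_1,\dots,v_{g-1}$ form a basis of $W$. Let $\eta_1,\dots,\eta_{g-1}$ be the dual basis of $V'$. For $J\subset I\subset\{1,\dots,g-1\}$ with $|I|=n$, we have
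$$\sigma_J\,\eta_I=\pm\,\eta_{I\smallsetminus J}\wedge v_J^\flat.$$
These $2^n\binom{g-1}n$ classes are independent, and 5.2 gives the first inequality.

On a hyperelliptic curve, a general canonical divisor consists of $g-1$ conjugate pairs. The points of the Gauss fibre of $W_n$ are obtained by choosing $n$ of the pairs and one point in each. So equality holds for $W_n$.

Finally let $n=g-1$. For a general Jacobian with $g\ge3$ we have $e=2g-2$. For a general Prym variety with $g\ge6$, the curve $C$ has no pencil of degree at most $4$. Its Prym-canonical map is then an embedding, and $e=2g$.

Under the natural isomorphism $\Lambda^{n-j}V'\otimes\Lambda^j\bar V'\cong\Lambda^jW\otimes\Lambda^jW$, the class $\sigma_J(\eta_1\wedge\dots\wedge\eta_n)$ corresponds to $\pm v_J\otimes v_J$. By 5.2 and 5.3,
$$\deg\gamma_X\ge\sum_{j=0}^{g-1}\binom{2g-2-j}{j}=F_{2g-1}.\qquad∎$$

**6.4 REMARKS.** (1) *Sharpness of Theorem A.* Let $C$ be hyperelliptic. The resolution $C^{(n)}\to W_n$ is semismall, with fibre $\mathbf P^j$ over the general point of a translate of $W_{n-2j}$. Macdonald's formula and the decomposition theorem give
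$$\binom{2g-2}{n}=\sum_{j\ge0}\chi_{IC}(W_{n-2j}).$$
Subtracting the formula for $n-2$ gives equality in (3). Also $\chi(\omega_{C^{(n)}})=\binom{g-1}n$, which is equality in (2). For the Fano surface, $g=5$ and $n=2$, and the two Euler characteristics are $27$ and $6$, as in the theorem.

(2) *Dimension four.* By [CGS], an indecomposable principally polarized fourfold which is not a Jacobian has a theta divisor $\Theta$ whose singularities are $k\ge0$ nodes, and $\deg\gamma_\Theta=24-2k$. Each node lowers $\chi_{IC}$ by $2$, so $\chi_{IC}(\Theta)=24-2k$ as well. Theorem A therefore shows that *a Hodge general principally polarized fourfold has Gauss degree less than $14$ if and only if it is a hyperelliptic Jacobian*. All even degrees from $4$ to $24$ occur among indecomposable fourfolds [CGS], so the hypothesis of Theorem A cannot simply be dropped.

(3) *What is not proved.* For singular $X$ of fixed codimension, Theorem A(1) is only polynomial in $g$. We do not know whether the bound $2^n\binom{g-1}n$ of Theorem C holds for all subvarieties of every Hodge general abelian variety. It does hold for smooth $X$, by Theorem A(3), since $\dim P_\xi\ge2^n\binom{g-1}n$.
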